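\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Shuffle relations for regularised integrals of symbols with linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We extend the shuffle relations of Manchon and Paycha to integrands of Feynman type $\prod_i\sigma_i(B_i\xi)$, where $B$ is any injective matrix and the $\sigma_i$ are any classical symbols on $\R^n$, radial or not. The regularised integrals and nested integrals of such functions are meromorphic with linear poles. Once renormalised, they obey shuffle relations with no assumption on orders or residues.

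We also determine exactly when renormalisation is unnecessary. In every dimension $n$, plain finite parts obey the shuffle relation for all symbols of given orders if and only if no irreducible set of constraints has its degree of divergence in $\{0,1,2,\ldots\}$. For the individual nested integrals, non-integrality of the partial sums of the orders rules out poles when the norm is polyhedral, but not when it is Euclidean. Parallel results hold for lattice sums.

\section*{Introduction}
A product of convergent integrals can be cut into pieces according to the sizes of the variables. Set
$$D_\tau:=\{(\xi_1,\ldots,\xi_L)\in(\R^n)^L:\ \|\xi_{\tau(1)}\|\geq\cdots\geq\|\xi_{\tau(L)}\|\},\qquad \tau\in\Sigma_L .$$
If the $f_j$ are integrable on $(\R^n)^{L_j}$ and $L=L_1+\cdots+L_k$, then
\begin{equation}\label{eq:intro}
\prod_{j=1}^k\int f_j=\sum_{\tau\in\Sigma_L}\int_{D_\tau}f_1\otimes\cdots\otimes f_k .
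\end{equation}
For $L_j=1$ this is the iterated Rota-Baxter relation of weight zero. Manchon and Paycha \cite{MP1} proved that it survives regularisation when the $f_j$ are classical symbols with vanishing residue, in particular symbols of non-integer order, and they computed the defect in general. They ended their introduction by asking about the functions met in Feynman diagrams,
\begin{equation}\label{eq:feyn}
f(\xi)=\prod_{i\in I}\sigma_i(B_i\xi),\qquad B_i\xi=\sum_{l=1}^L B_{il}\,\xi_l,\qquad \operatorname{rk}B=L,
\end{equation}
for which even the meromorphic continuation was missing.

Two partial extensions have been obtained since. Without constraints, renormalised nested integrals obeying shuffle relations for all symbols were built in \cite{P1} and \cite{MP2}. With constraints but without nesting, Paycha \cite{P2} proved meromorphic continuation for \emph{radial} symbols, with poles among hyperplanes given by partial sums of the variables. The first open question in \cite{P2} is whether this extends to all classical symbols.

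The purpose of this paper is to treat (\ref{eq:feyn}) for all classical symbols and to find the exact range of validity of (\ref{eq:intro}). Let $\sigma_i(z_i)$ be a holomorphic family of order $a_i-z_i$. For $A\subset I$ put
$$d_A=n\left(L-\operatorname{rk}(B_i)_{i\notin A}\right),\qquad \omega_A(z)=\sum_{i\in A}(a_i-z_i)+d_A .$$
Call $A$ \emph{irreducible} if $d_A>0$ and $d_A>d_{A'}+d_{A''}$ for every partition of $A$ into two non-empty sets. Call it \emph{resonant} if moreover $\omega_A(0)\in\N=\{0,1,2,\ldots\}$. For a Feynman graph the irreducible sets are the biconnected subgraphs, and $\omega_A(0)$ is the superficial degree of divergence. We prove the following.
\begin{enumerate}
\item The integral of $\prod\sigma_i(z_i)(B_i\xi)$ is meromorphic. Its possible polar hyperplanes are \emph{exactly} those of the form $\omega_A(z)=m$ with $A$ irreducible and $m\in\N$ (Theorems \ref{thm:forest} and \ref{thm:sharp}). This answers the questions of \cite{MP1} and \cite{P2} just mentioned.
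\item The nested integrals are meromorphic too (Theorem \ref{thm:nested}). For a polyhedral norm their poles are given by partial sums. For the Euclidean norm they can have poles along $2^kz_1+2^{k-1}z_2+\cdots+z_{k+1}=\mathrm{const}$, for any $k$ (Proposition \ref{prop:cusp}).
\item After renormalisation, (\ref{eq:intro}) and the full shuffle relations hold without any hypothesis. With plain finite parts and $k\geq2$, (\ref{eq:intro}) holds for all symbols of prescribed orders \emph{if and only if} no $f_j$ has a resonant set (Theorem \ref{thm:main}).
\item The same is true of sums over $\Z^{nL}$ nested by the supremum norm, when $B$ is rational (Theorem \ref{thm:sums}).
\end{enumerate}

The most delicate point is the ``only if'' in item 3. A polar hyperplane through the origin need not give a pole on the diagonal $z_i=z$, so we must show that a certain residue is non-zero for some symbols at \emph{every} resonant order, not just at generic ones. For $n\geq2$ we use a Mellin transform. For $n=1$ the residues are periods of a hyperplane arrangement, and we use a vanishing theorem.

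Several of our tools are borrowed. The sectors and the evaluator are those of Speer \cite{S1}, \cite{S2}, who treated powers of the usual propagators. The convergence criterion is Weinberg's \cite{W}. The link between poles, connected matroids and facets of polytopes is developed by Panzer \cite{Pz}. Meromorphic continuation by resolution of singularities follows Atiyah \cite{At}, and was applied to renormalisation by Dang \cite{Da}. Our use of a vanishing theorem is close to that of Xie and Yu \cite{XY}. They obtain a non-zero class in the ordinary cohomology of an arrangement complement, whereas we need compact supports and a non-resonance condition of the opposite sign.

We leave three questions open: the exact order of multiple poles, which we only bound; the behaviour for large external momenta, asked for in \cite{P2}; and lattice sums nested by the Euclidean norm, asked for in \cite{MP2}.

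\section{Preliminaries}
Symbols have constant coefficients, since a base point would only be a parameter. We write $\br\eta=(1+|\eta|^2)^{1/2}$, $a(A)=\sum_{i\in A}a_i$, $t^a=\prod t_i^{a_i}$ and $dt/t=\prod dt_i/t_i$.

Let $E$ be a Euclidean space. A function $\sigma$ lies in the space $CS^a(E)$ of classical symbols of order $a\in\C$ exactly when $t^a\sigma(\eta/t)$ extends smoothly to $([0,\infty)\times E)\setminus\{0\}$. The Taylor coefficients at $t=0$ are the homogeneous components, and $CS^{a-1}\subset CS^a$.

\begin{defn}
A holomorphic family of order $a-z$ is a family $\sigma(z)$, $z\in\C$, such that $\tilde\sigma(z,t,\eta):=t^{a-z}\sigma(z)(\eta/t)$ extends smoothly to $t\geq0$, $(t,\eta)\neq0$, and is holomorphic in $z$. It is a regularisation of $\sigma(0)$. The Riesz regularisation of $\sigma$ is $\sigma\br\cdot^{-z}$.
\end{defn}
Other non-constant affine orders reduce to this one by rescaling $z$. Two facts follow directly from the definition.
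\begin{itemize}
\item[(S1)] If $\sigma(0)=0$, then $\sigma(z)/z$ is a holomorphic family of order $a-z$.
\item[(S2)] The translate $\sigma(z)(\cdot+p)$ corresponds to $\tilde\sigma(z,t,\eta+tp)$. It is a holomorphic family, smooth in $p$, and differs from $\sigma(z)$ by a family of order $a-1-z$.
\end{itemize}
By (S2), our results cover affine constraints $B_i\xi+p_i$. The next lemma is the standard consequence of Taylor's formula in each variable.

\begin{lem}\label{lem:mellin}
Let $\Psi(z,u)$ be smooth on $\C^I\times[0,1]^m$ and holomorphic in $z$. Then $\int_{[0,1]^m}u^w\Psi(z,u)\,du/u$, defined for $\re w_l>0$, is $\prod_l\Gamma(w_l)$ times an entire function of $(z,w)$. The factor $\Gamma(w_l)$ can be omitted if $\Psi$ vanishes to infinite order at $u_l=0$. Smooth dependence on parameters is preserved.
\end{lem}

A germ at $0\in\C^I$ has \emph{linear poles} if it is a holomorphic germ divided by a product of non-zero linear forms (see \cite{GPZ}). Taking the finite part in one variable, the others being generic, gives a germ of the same kind in the remaining variables. Speer's evaluator is the average over all orderings $i_1,\ldots,i_{|I|}$ of $I$:
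$$\operatorname{ev}(F):=\frac1{|I|!}\sum\ \fp_{z_{i_{|I|}}=0}\cdots\fp_{z_{i_1}=0}F .$$
It is linear, and equals $F(0)$ on holomorphic germs. If $F$ and $F'$ depend on disjoint sets of variables, then
\begin{equation}\label{eq:ev}
\operatorname{ev}(FF')=\operatorname{ev}(F)\operatorname{ev}(F').
\end{equation}
Indeed each iterated finite part factorises, and all pairs of induced orderings occur equally often.

\section{Regularised integrals of symbols with linear constraints}
It is convenient to allow arbitrary linear maps $B_i:V\to V_i$, $i\in I$, between Euclidean spaces, with $\bigcap_i\ker B_i=0$. Given holomorphic families $\sigma_i$ on $V_i$ of order $a_i-z_i$ and a measurable set $D\subset V$, we put
$$F_D(z):=\int_D\prod_{i\in I}\sigma_i(z_i)(B_i\xi)\,d\xi,\qquad F:=F_V .$$
These integrals converge when all $\re z_i$ are large, because $\prod\br{B_i\xi}\geq c\br\xi$.

\subsection{Irreducible sets and forests}
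Set $W_A=\bigcap_{i\notin A}\ker B_i$, $d_A=\dim W_A$ and $\omega_A(z)=a(A)-z(A)+d_A$. Since $W_A\cap W_{A'}=W_{A\cap A'}$ and $W_A+W_{A'}\subset W_{A\cup A'}$, we have
\begin{equation}\label{eq:super}
d_A+d_{A'}\leq d_{A\cup A'}+d_{A\cap A'},\qquad d_\emptyset=0 .
\end{equation}

\begin{defn}
A non-empty set $A\subset I$ is connected if it has no partition into non-empty sets $A',A''$ with $d_A=d_{A'}+d_{A''}$. It is irreducible if it is connected and $d_A>0$. It is resonant if it is irreducible and $\omega_A(0)\in\N$.
\end{defn}
A connected set which is not irreducible is a singleton with $d_A=0$.

\begin{lem}\label{lem:comb}
\begin{enumerate}
\item The maximal connected subsets $A_j$ of a set $A$, called its components, form a partition of $A$, and $W_A=\bigoplus W_{A_j}$.
\item If $A$ is irreducible and $i\in A$, then $B_i$ does not vanish on $W_A$.
\item If $A$ is irreducible, there is $b\in\Q_{>0}^A$ with $b(A)=d_A$ and $b(A')>d_{A'}$ for all $\emptyset\neq A'\subsetneq A$.
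\end{enumerate}
\end{lem}
\pf 1. Repeated splitting gives a partition into connected sets $A_j$ with $W_A=\bigoplus W_{A_j}$. Let $A'\subset A$ and $w=\sum w_j\in W_{A'}$. For $i\in A_j\setminus A'$ we have $B_iw_j=B_iw=0$. Hence $W_{A'}=\bigoplus W_{A'\cap A_j}$, so a connected $A'$ lies in a single $A_j$.

2. Otherwise $d_{A\setminus\{i\}}=d_A$. This forces $d_A=0$ if $A=\{i\}$, and splits $A$ if not.

3. We follow Shapley \cite{Sh}. For an ordering $i_1,i_2,\ldots$ of $A$, put $b_{i_j}=d_{\{i_1,\ldots,i_j\}}-d_{\{i_1,\ldots,i_{j-1}\}}$. Then $b(A)=d_A$, and (\ref{eq:super}) gives $b(A')\geq d_{A'}$. If the elements of $A'$ come last, then $b(A')=d_A-d_{A\setminus A'}>d_{A'}$. Now average over all orderings. \eop

A \emph{forest} $\F$ is a family of connected sets built as follows. Start with the components of $I$. In each set $A$ obtained, choose a root $i_A\in A$ and adjoin the components of $A\setminus\{i_A\}$. Continue until nothing is left. The map $A\mapsto i_A$ is a bijection from $\F$ to $I$, and the members containing $i_A$ form a chain with smallest element $A$. Let $\F^+$ be the set of irreducible members.

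The \emph{sector} of $\F$ is the set of $t\in(0,1]^I$ such that $t_i\leq t_{i_A}$ whenever $i\in A\in\F$. A point with distinct coordinates lies in exactly one sector. The sector is parametrised by
\begin{equation}\label{eq:u}
t_i=\prod_{i\in A\in\F}u_A,\qquad u\in(0,1]^\F,\qquad dt/t=du/u .
\end{equation}

For $A\in\F$ choose a complement $E_A$ of $W_{A\setminus\{i_A\}}$ in $W_A$. By Lemma \ref{lem:comb}, $V=\bigoplus E_A$ and $W_A=\bigoplus_{A'\subset A}E_{A'}$, where $A'$ runs over $\F$. Moreover $B_{i_A}$ is injective on $E_A$, and $E_A\neq0$ exactly when $A\in\F^+$.

\begin{lem}\label{lem:sector}
Substitute $\xi=\sum_A\eta_A/t_{i_A}$ with $\eta_A\in E_A$. Then
$$d\xi=\prod_Au_A^{-d_A}\,d\eta,\qquad t_iB_i\xi=M_i(u)\eta:=\sum_{i\in A\in\F}\Big(\prod_{i\in A'\subsetneq A}u_{A'}\Big)B_i\eta_A ,$$
the product being over $A'\in\F$. The map $M(u)=(M_i(u))_{i\in I}$ is injective for every $u\in[0,1]^\F$. If $\{i\}\in\F\setminus\F^+$, then $M_i(u)$ is divisible by $u_{\{i\}}$.
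\end{lem}
\pf The formulas follow from (\ref{eq:u}), from $\sum_{A'\subset A}\dim E_{A'}=d_A$, and from $B_iE_A=0$ for $i\notin A$. The vector $M_{i_A}(u)\eta$ is $B_{i_A}\eta_A$ plus terms involving only the $\eta_{A'}$ with $A'\supsetneq A$. Injectivity follows by descending induction on $A$. The last claim holds because $E_{\{i\}}=0$. \eop

\subsection{Integrals of holomorphic families}
\begin{thm}\label{thm:forest}
The integral $F(z)$ converges absolutely when $\re\omega_A(z)<0$ for all irreducible $A$. It extends meromorphically to $\C^I$, and
$$F(z)=\sum_\F H_\F(z)\prod_{A\in\F^+}\Gamma(-\omega_A(z))$$
with $H_\F$ entire. If the symbols are translated as in (S2), then $H_\F$ is smooth in the translation parameters.
\end{thm}
\pf Fix $\psi\geq0$ in $C_c^\infty((\frac12,1))$ with $\int\psi(r)\,dr/r=1$, and set
$$\phi_i(z,t,\eta)=\psi\big(\sqrt{t^2+|\eta|^2}\big)\,\tilde\sigma_i(z,t,\eta).$$
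This function is smooth on $\C\times[0,1]\times V_i$, and $t^{z-a_i}\phi_i(z,t,t\eta)=\psi(t\br\eta)\,\sigma_i(z)(\eta)$. Therefore
$$\sigma_i(z)(\eta)=\int_0^1t^{z-a_i}\phi_i(z,t,t\eta)\,\frac{dt}t .$$
Insert this in $F$, split $(0,1]^I$ into sectors and apply Lemma \ref{lem:sector}. For $\re z_i$ large we get
\begin{equation}\label{eq:sectors}
F(z)=\sum_\F\int_{[0,1]^\F}\prod_{A\in\F}u_A^{-\omega_A(z)}\,\Psi_\F(z,u)\,\frac{du}u,\qquad\Psi_\F=\int_V\prod_i\phi_i\big(z_i,t_i,M_i(u)\eta\big)\,d\eta .
\end{equation}
By compactness $|M(u)\eta|\geq c|\eta|$ on $[0,1]^\F$. So the last integrand is supported in a fixed ball, and $\Psi_\F$ is smooth up to the boundary.

If $\{i\}\in\F\setminus\F^+$, then $t_i$ and $M_i(u)\eta$ are $O(u_{\{i\}})$ on that ball. Hence $\Psi_\F$ vanishes for small $u_{\{i\}}$. Lemma \ref{lem:mellin} now gives the formula and the dependence on parameters.

For convergence it suffices to treat $\sigma_i=\br\cdot^{\re(a_i-z_i)}$. Then $\phi_i\geq0$, and (\ref{eq:sectors}) holds by Tonelli's theorem. \eop

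In the case (\ref{eq:feyn}) each $\F^+$ has $L$ members. The order of the pole of $F(z,\ldots,z)$ at $0$ is at most the largest number of resonant sets in a forest, hence at most $L$.

\begin{thm}\label{thm:sharp}
For every irreducible $A$ and every $m\in\N$, there are holomorphic families of orders $a_i-z_i$ for which $F$ has a pole along $\omega_A(z)=m$.
\end{thm}
\pf Lowering one order $a_i$, $i\in A$, by $m$, we may assume $m=0$. Take $\sigma_i(z)=\br\cdot^{a_i-z}$. Take $b$ from Lemma \ref{lem:comb}, and extend it to $I$ by large values. At $z=a+b$ we have $\omega_A=0$, and $\omega_{A'}<0$ for all other irreducible $A'$.

At this point the integrand is at least $c\br\xi^{-d_A}$ within distance $1$ of $W_A$, so the integral diverges. By monotone convergence, $F(a+b+(\epsilon,\ldots,\epsilon))\to\infty$ as $\epsilon\downarrow0$. The only possible polar hyperplane through $a+b$ is $\omega_A=0$. \eop

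\begin{cor}\label{cor:hol}
The function $F$ is holomorphic at $0$ for all families of orders $a_i-z_i$ if and only if there is no resonant set. In that case $F(0)$ depends only on the symbols $\sigma_i(0)$.
\end{cor}
\pf The first claim combines the two theorems. If $\sigma_i(0)=0$ for some $i$, then $F/z_i$ is holomorphic at $0$ by (S1). Multilinearity gives the second claim. \eop

\begin{rk}
The Laurent expansion in several variables anticipated in \cite{MP1} must thus be understood in the sense of linear poles. An expansion on a product of punctured discs exists for all families exactly when every resonant set is a singleton.
\end{rk}

\section{Regularised nested integrals}
\subsection{Meromorphic continuation}
We call $D$ \emph{polyhedral} if it is a finite Boolean combination of half-spaces $\{\lambda_j\geq0\}$ with $\lambda_j$ linear. The domains $D_\tau$ are semi-algebraic for the Euclidean norm, and polyhedral for a polyhedral norm.

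\begin{thm}\label{thm:nested}
If $D$ is semi-algebraic, then $F_D$ extends meromorphically to $\C^I$. Its poles lie on a locally finite family of hyperplanes
$$\sum_i\nu_i(a_i-z_i)=m,\qquad m\in\Z,$$
where $\nu$ ranges over a finite subset of $\N^I\setminus\{0\}$ depending only on $B$ and $D$. If $D$ is polyhedral, one can take $\nu\in\{0,1\}^I$.
\end{thm}
\pf \emph{Semi-algebraic case.} Let $d=\dim V$. Write $\xi=x/x_0$, with $(x_0,x)$ on the unit sphere $S^d$ and $x_0>0$. Then
$$d\xi=x_0^{-d-1}dS,\qquad\sigma_i(z_i)(B_i\xi)=x_0^{z_i-a_i}\,\tilde\sigma_i(z_i,x_0,B_ix).$$
Let $q_i=x_0^2+|B_ix|^2$. Let $p_j$ be the homogenisations of non-zero polynomials whose signs define $D$, and put $g=x_0\prod q_i\prod p_j$.

By Hironaka's theorem \cite{Hi}, \cite{BM}, there are a compact real analytic manifold $\tilde S$ and an analytic map $\pi:\tilde S\to S^d$ with two properties: $\pi$ is a diffeomorphism over $\{g\neq0\}$, and $g\circ\pi$ is locally a unit times a monomial. Each factor of $g$ then has the same local form.

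Use a finite partition of unity subordinate to coordinate cubes, and split each cube into orthants. On an open orthant $x_0$, the $p_j$ and the Jacobian of $\pi$ have constant signs. So $F_D$ is a finite sum of integrals over $y\in[0,1]^d$.

Write $x_0=e_0y^{\mu_0}$ and $q_i=e_iy^{2\mu_i}$, with positive units $e_0,e_i$. On the whole cube the analytic map $(x_0,B_ix)$ is $O(|y^{\mu_i}|)$. It therefore equals $y^{\mu_i}v_i(y)$ with $v_i$ analytic, and $|v_i|^2=e_i>0$. In particular $\mu_0-\mu_i\in\N^d$. By homogeneity of $\tilde\sigma_i$, each integral has the form of Lemma \ref{lem:mellin} with
$$w_l=\sum_i(\mu_{0l}-\mu_{il})(z_i-a_i)-(d+1)\mu_{0l}+1 .$$
If $\mu_{0l}=0$, then $w_l=1$. Suppose $\mu_{0l}>0$. Since $\sum q_i>0$ on $S^d$, some $\mu_{il}$ vanishes, so $w_l$ is not constant. This gives the stated poles.

\emph{Polyhedral case.} The indicator of $D$ is a polynomial in the indicators of the half-spaces. Write $1_{[0,\infty)}=h+\kappa$, where $h\in CS^0(\R)$ equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Then $\kappa$ is bounded with compact support. It suffices to treat a weight $\prod_{j\in J}\kappa(\lambda_j)\prod_{j\in J'}h(\lambda_j)$.

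Integrate first over $V'=\bigcap_{j\in J}\ker\lambda_j$. The complementary variable stays in a compact set and only translates the symbols. Apply Theorem \ref{thm:forest} on $V'$ with index set $I\sqcup J'$, using the Riesz regularisation of $h$.

Every irreducible set of this system meets $I$, because the $B_i$ are jointly injective. We may therefore set $z_j=0$ for $j\in J'$. The remaining poles have the stated form, and they are unaffected by the integration over the complementary variable. \eop

\begin{rk}
The second family proposed in \cite{MP1} keeps the $\sigma_i$ fixed and inserts $\prod_l|\xi_l|^{-z_l}$. Split each $|\xi_l|^{-z_l}$ into a holomorphic family of symbols and a compactly supported function, integrable for $\re z_l<n$. Continue each resulting term separately. The last argument applies, with the $\xi_l$ as the jointly injective maps. It gives a meromorphic function on $\{\re z_l<n\}$, with poles given by partial sums of the $z_l$.
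\end{rk}

\subsection{Poles which are not given by partial sums}
In the absence of constraints all poles are given by partial sums \cite{MP1}. The curvature of the Euclidean sphere destroys this property in general.

\begin{prop}\label{prop:cusp}
Let $n\geq2$ and $k\geq1$, and use the Euclidean norm. There is an integrand (\ref{eq:feyn}), with $B$ invertible of size $3k$, such that some $F_{D_\tau}$ has a pole along
\begin{equation}\label{eq:cusp}
\sum_{j=1}^{k+1}2^{k+1-j}(z_j-a_j)=2^k(2n-1)-n+1 .
\end{equation}
Here $\sigma_j(z)=\br\cdot^{a_j-z}$ for $j\leq k+1$, and the other symbols have compact support.
\end{prop}
\pf Name the $3k$ variables $m_j+w_j$, $m_j+v_j$, $m_j-v_j$, for $1\leq j\leq k$. Let $D$ be defined by $|m_j+w_j|\geq|m_j+v_j|\geq|m_j-v_j|$ for all $j$. Fix $g\geq0$ in $C_c^\infty(\R^n)$ with $g(0)>0$, put $s_j=z_j-a_j$, and integrate over $D$ the function
$$\br{v_k}^{-s_{k+1}}\prod_{j\leq k}\br{m_j}^{-s_j}g(w_j)\prod_{j<k}g(v_j-m_{j+1}).$$

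Say that $h\geq0$ has \emph{growth} $\beta$ if $h\leq c\br\cdot^\beta$ everywhere and $h\geq c^{-1}\br\cdot^\beta$ outside a ball. Convolution with $g$ preserves growth. We claim that if $h$ has growth $\beta\geq0$, then
$$m\longmapsto\int g(w)\int_{|m+w|\geq|m+v|\geq|m-v|}h(v)\,dv\,dw$$
has growth $(\beta+n-1)/2$.

The inner domain is given by $m\cdot v\geq0$ and $2m\cdot v+|v|^2\leq2m\cdot w+|w|^2$. Split $v=(v_\parallel,v_\perp)$ along $m$. For $|m|\geq1$ the domain lies in $\{0\leq v_\parallel\leq c,\ |v|^2\leq c|m|\}$, and for $|m|\leq1$ it is bounded. This gives the upper bound.

For small $\delta>0$, the $w$ with $g(w)\geq\delta$ and $m\cdot w\geq\delta|m|$ form a set whose measure is bounded below. For such $w$ and large $m$, the domain contains
$$\{0\leq v_\parallel\leq\delta/2,\quad\delta|m|/4\leq|v_\perp|^2\leq\delta|m|/2\}.$$
This gives the lower bound and proves the claim.

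Let $s$ be real with $s_2,\ldots,s_{k+1}<0$. Integrating successively from $j=k$ down to $j=1$ produces the growths
$$\beta_{k+1}=-s_{k+1},\qquad\beta_j=-s_j+(\beta_{j+1}+n-1)/2 .$$
The integral converges exactly when $\beta_1<-n$, and the equation $\beta_1=-n$ is (\ref{eq:cusp}).

The real convergence set is convex, and the integral is holomorphic on the tube over its interior, so it equals $F_D$ there. By monotone convergence, $F_D$ is unbounded near an open piece of the real hyperplane (\ref{eq:cusp}). This hyperplane is therefore polar. Up to null sets $D$ is a disjoint union of domains $D_\tau$, and one of them has the same pole. \eop

No partial sum is constant on (\ref{eq:cusp}), and a compactly supported symbol may be given any order. So a nested integral can be singular at $z=0$ although no partial sum of the orders is an integer.

\section{Shuffle relations}
From now on $f$ has the form (\ref{eq:feyn}) with a regularisation of each $\sigma_i$, and $\|\cdot\|$ is Euclidean or polyhedral.

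\subsection{Renormalised and regularised integrals}
By Theorem \ref{thm:nested}, the germ of $F_D$ at $0$ has linear poles, and no polar hyperplane contains the diagonal.

\begin{defn}
For semi-algebraic $D$ we set
$$\int_D^{\rm ren}f:=\operatorname{ev}(F_D),\qquad\int_D^{\rm reg}f:=\fp_{z=0}F_D(z,\ldots,z).$$
The subscript is omitted when $D$ is the whole space.
\end{defn}
The second integral is the one used in \cite{MP1}. Both equal $F_D(0)$ when $F_D$ is holomorphic at $0$. For the Riesz regularisation, both equal $\int_Df$ when $f\in L^1(D)$, since every finite part is then a limit along positive real values.

\begin{thm}\label{thm:main}
Let $k\geq2$. Let $f_j$ be an integrand (\ref{eq:feyn}) on $(\R^n)^{L_j}$, for $1\leq j\leq k$, and put $f=f_1\otimes\cdots\otimes f_k$ and $L=\sum L_j$. Let ${\rm Sh}\subset\Sigma_L$ consist of the $\tau$ such that $\tau^{-1}$ is increasing on each of the $k$ blocks of variables.
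\begin{enumerate}
\item For all symbols and all regularisations,
$$\prod_j\int^{\rm ren}f_j=\sum_{\tau\in\Sigma_L}\int^{\rm ren}_{D_\tau}f,\qquad\prod_j\int^{\rm ren}_{D_{\rm id}}f_j=\sum_{\tau\in{\rm Sh}}\int^{\rm ren}_{D_\tau}f .$$
\item If no $f_j$ has a resonant set, then for all regularisations
\begin{equation}\label{eq:shuffle}
\prod_j\int^{\rm reg}f_j=\sum_{\tau\in\Sigma_L}\int^{\rm reg}_{D_\tau}f ,
\end{equation}
and the factors on the left do not depend on the regularisation.
\item If some $f_j$ has a resonant set, then there are symbols of the same orders for which (\ref{eq:shuffle}) fails, with the same matrices and the Riesz regularisation.
\end{enumerate}
\end{thm}
The third statement rests on the following result, proved in the next three paragraphs.

\begin{thm}\label{thm:pole}
Let $n\geq1$, and suppose that the matrix $B$ and the orders $a_i$ admit a resonant set. Then there are symbols $\sigma_i\in CS^{a_i}(\R^n)$ such that, for the Riesz regularisation, $F(z,\ldots,z)$ has a simple pole at $0$.
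\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:main}:} Up to null sets, the whole space is the disjoint union of the $D_\tau$ with $\tau\in\Sigma_L$. Likewise $D_{\rm id}\times\cdots\times D_{\rm id}$ is the disjoint union of those with $\tau\in{\rm Sh}$. So the relations in 1 hold for the integrals $F_D(z)$ when all $\re z_i$ are large. By Theorem \ref{thm:nested} they hold between meromorphic functions, and (\ref{eq:ev}) gives 1.

Let $F_j(z)$ be the total integral of $f_j$, restricted to the diagonal. By the above, (\ref{eq:shuffle}) says that $\prod\fp F_j=\fp\prod F_j$. So 2 follows from Corollary \ref{cor:hol}.

For 3, say that $f_1$ has a resonant set. By Theorem \ref{thm:pole} we can arrange that $F_1=c/z+O(1)$ with $c\neq0$. In the other $f_j$ take non-negative, compactly supported symbols which are positive at $0$. These $F_j$ are entire, with $F_j(0)>0$ and $F_j'(0)<0$. Therefore
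$$\fp\prod F_j-\prod\fp F_j=c\,(F_2\cdots F_k)'(0)\neq0 .$$
\eop

\begin{rk}
The second relation in 1 also holds for $\int^{\rm reg}$ when the nested integrals on its left are holomorphic at $0$. For a polyhedral norm it suffices that no partial sum of the orders of any $f_j$ be an integer. For the Euclidean norm it suffices that no non-trivial $\N$-linear combination of them be an integer.
\end{rk}

\begin{rk}
For cut-off integrals, Theorem 4 in the arXiv version of \cite{MP1} assumes only that the left partial sums of the orders are non-integer. The assumption has to be made on all partial sums. Indeed, take radial symbols whose integrals over $|\xi|\leq R$ equal $1+R^{-\sqrt2}$, $R^{1/2}$ and $R^{-1/2}$ for large $R$. The left partial sums are irrational. The product of the finite parts is $0$, while the finite part of the product is $1$.
\end{rk}

\subsection{Obstructions: reduction to a residue}
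Consider the following situation:
\begin{center}
$(*)$\quad $I$ is irreducible, $\omega_I(0)=0$, and no proper subset of $I$ is resonant.
\end{center}
By Theorem \ref{thm:forest}, $-\omega_I(z)F(z)$ is then holomorphic at $0$. Let $\rho$ be its value there. It is multilinear in the families, and by (S1) it depends only on the $\sigma_i(0)$. It vanishes if one family has order $a_i-1-z_i$, since there is then no resonant set. By (S2) it is unchanged when the symbols are translated.

\begin{prop}\label{prop:rho}
Under $(*)$, the form $\rho$ is not identically zero.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm:pole}:} Let $A$ be a minimal resonant set. Lower one order $a_i$, $i\in A$, by the integer $\omega_A(0)$. This creates no new resonant set. The restrictions to $W_A$ of the $B_i$, $i\in A$, are again of the type (\ref{eq:feyn}), and they satisfy $(*)$. Choose the $\sigma_i$, $i\in A$, so that $\rho\neq0$. For $i\notin A$ choose $\sigma_i\geq0$ compactly supported, with $\sigma_i(0)>0$.

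Integrate first over $W_A$. The variable $\xi''\in W_A^\perp$ stays in a compact set and only translates the $\sigma_i$, $i\in A$. Hence
$$F(z,\ldots,z)=\frac\rho{|A|\,z}\int_{W_A^\perp}\prod_{i\notin A}\sigma_i(B_i\xi'')\,d\xi''+O(1),$$
and the integral is positive. \eop

We prepare the proof of Proposition \ref{prop:rho}. Let $\ell_i$ be the linear form on $\R^L$ given by the $i$-th row of $B$, and let $r_A=d_A/n$. The irreducible sets and forests do not depend on $n$.

Let $C$ be a chamber of the arrangement $\{\ell_i=0\}$, and $\epsilon_i$ the sign of $\ell_i$ on $C$. Let $\chi$ be smooth, with $0\leq\chi\leq1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $g_i\in C_c^\infty(\R^{n-1})$ and $\eta=(\eta_1,\eta')\in\R\times\R^{n-1}$ set
$$\sigma_i(z)(\eta)=\chi(\epsilon_i\eta_1)\,|\eta_1|^{a_i-z}\,g_i(\eta'/|\eta_1|).$$
These are holomorphic families. For $\re z$ large,
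\begin{equation}\label{eq:G}
F(z,\ldots,z)=\int_C\prod_i\chi(|\ell_i|)\,|\ell_i|^{a_i-z}\ G(1/|\ell|)\,dx,\qquad G(t):=\int_{(\R^{n-1})^L}\prod_ig_i(t_iB_iy)\,dy .
\end{equation}
The function $G$ is homogeneous of degree $-(n-1)L$. When $n=1$ we take $G=1$. Let $\mathcal G$ be the linear span of these functions $G$.

\begin{lem}\label{lem:radial}
Assume $(*)$. Let $G\in\mathcal G$ be such that
$$P(G):=\int_{C\cap S^{L-1}}|\ell|^a\,G(1/|\ell|)\,d\theta$$
converges absolutely. Then $P(G)$ is the corresponding linear combination of values of $\rho$.
\end{lem}
\pf Put $x=\lambda\theta$ in (\ref{eq:G}). As $\omega_I(0)=0$, the factor multiplying the integrand of $P(G)$ is
$$\prod_i|\ell_i(\theta)|^{-z}\int_0^\infty\lambda^{-|I|z}\prod_i\chi(\lambda|\ell_i(\theta)|)\,\frac{d\lambda}\lambda .$$
Let $\mu=\min_i|\ell_i(\theta)|$. For real $z>0$, this factor times $|I|z$ lies between $2^{-|I|z}\prod(\mu/|\ell_i|)^z$ and $1$. So (\ref{eq:G}) converges absolutely for $\re z>0$, and it represents the meromorphic continuation there. Multiply by $|I|z$ and let $z\downarrow0$, using dominated convergence. \eop

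\subsection{The residue in dimension one}
Here $n=1$. If $L=1$, then $C\cap S^0$ is a point and Lemma \ref{lem:radial} gives $\rho\neq0$. So let $m=L-1\geq1$.

Let $\mathcal H=\{a'\in\C^I:a'(I)=-L\}$, and write $\omega'_A=a'(A)+d_A$. For the symbols above, $F$ depends only on $a-z$. Thus $\rho$ extends to a meromorphic function $\rho_C(a')$ on $\mathcal H$, holomorphic at $a$. We show that $\rho_C(a)\neq0$ for some chamber $C$.

\medskip\noindent\emph{Step 1: a compactification.} Let $U\subset\mathbb P^m(\C)$ be the complement of the hyperplanes $\ell_i=0$. Embed it in the torus $(\C^*)^I/\C^*$ by $t_i=1/\ell_i$.

By Lemma \ref{lem:comb}, the union of two intersecting connected sets is connected. The connected sets thus form a building set. Hence the logarithms of the sectors, taken modulo the diagonal, are the maximal cones of the normal fan of a simple polytope \cite[\S7]{Po}. By (\ref{eq:u}) these cones are unimodular. We get a smooth projective toric variety with one chart $\C^{\F\setminus\{I\}}$, with coordinates $u_A$, for each forest. Let $X$ be the closure of $U$ in it, and $Z=X\setminus U$.

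In a chart, a point of the torus lies in $U$ exactly when $M(u)\eta=(1,\ldots,1)$ has a complex solution $\eta$. For $A\in\F^+$ the space $E_A$ is a line. The equations indexed by the $i_A$, $A\in\F^+$, are triangular. They express $\eta$ as a polynomial in the $m$ variables $u'=(u_A)_{A\in\F^+\setminus\{I\}}$. The other equations read $u_{\{i\}}\,p_i(u')=1$ with $p_i$ polynomial.

So the part of $X$ in this chart is the open set $\{\prod p_i\neq0\}$ of $\C^m$, on which the $u_{\{i\}}$ are units. Hence $X$ is smooth, and $Z=\sum Z_A$ is a simple normal crossings divisor. Here $A$ runs over the proper irreducible sets, and $Z_A=\{u_A=0\}$.

Let $\Omega$ be the contraction of $dx_1\wedge\cdots\wedge dx_L$ with the Euler field. For $a'\in\mathcal H$, the expression $\varpi_{a'}=\ell^{a'}\Omega$ is a multivalued form on $U$. In a chart, normalise $\ell_{i_I}=1$ and use the $\ell_{i_A}$, $A\in\F^+\setminus\{I\}$, as coordinates. This gives
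\begin{equation}\label{eq:varpi}
\varpi_{a'}=c\prod_{A\in\F\setminus\{I\}}u_A^{-\omega'_A}\bigwedge_{A\in\F^+\setminus\{I\}}\frac{du_A}{u_A},\qquad c\neq0 .
\end{equation}

The closure in $X(\R)$ of the projectivised chamber $\mathbb PC$ is compact, and is locally a union of orthants. Consequently, with the natural branch and orientation,
\begin{equation}\label{eq:conv}
\int_{\mathbb PC}\varpi_{a'}=\int_{C\cap S^{L-1}}|\ell|^{a'}d\theta\quad\text{converges if }\re\omega'_A<0\text{ for all }\emptyset\neq A\subsetneq I .
\end{equation}
This region of $\mathcal H$ contains $-b$, with $b$ as in Lemma \ref{lem:comb}. On it the integral equals $\rho_C(a')$, by Lemma \ref{lem:radial}.

\medskip\noindent\emph{Step 2: a vanishing statement.} We use the following logarithmic Akizuki-Nakano theorem, which goes back to Esnault and Viehweg \cite{EV}. It is the Serre dual of \cite[Theorem 2.1.1]{AMPW} with $G=D$. \emph{Let $X$ be smooth projective, $Z$ a simple normal crossings divisor, and $R$ an ample $\Q$-divisor such that $\lceil R\rceil-R$ is supported on $Z$. Then $H^q(X,\Omega_X^p(\log Z)(-\lceil R\rceil))=0$ for $p+q<\dim X$.}

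Let $K$ be a divisor in the class $K_X+Z$. For each forest, the form $\bigwedge_{A\in\F^+\setminus\{I\}}du_A/u_A$ is a global logarithmic form on $X$, because the $u_A$ are invertible on $U$. It generates $\mathcal O(K)$ on its chart. So $K$ is nef.

By (\ref{eq:varpi}) with $a'=-b$, the divisor $K$ is $\Q$-linearly equivalent to $\Delta=\sum(b(A)-d_A)Z_A$. All coefficients of $\Delta$ are positive. Restricting an ample toric divisor gives an ample divisor $H$ supported on $Z$. For small rational $\delta>0$, the divisor $\Delta-\delta H$ still has positive coefficients. For small rational $\epsilon>0$,
$$R:=K-\epsilon(\Delta-\delta H)\sim_\Q(1-\epsilon)K+\epsilon\delta H$$
is ample, and $\lceil R\rceil=K$. Setting $\mathcal K^p=\Omega_X^p(\log Z)(-K)$, we obtain
\begin{equation}\label{eq:van}
H^q(X,\mathcal K^p)=0\qquad(p+q<m).
\end{equation}

\medskip\noindent\emph{Step 3: a non-zero class with compact support.} We now work in the analytic topology, where (\ref{eq:van}) still holds by GAGA. View $\varpi_{a'}$ as a multivalued section of $\mathcal O(K)$. The rule $(\nabla_{a'}\alpha)\varpi_{a'}=d(\alpha\varpi_{a'})$ makes $\mathcal K^\bullet$ a complex. In a chart,
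$$\nabla_{a'}=d-\sum\omega'_A\,du_A/u_A .$$
We have $\mathcal K^m=\mathcal O_X$. By (\ref{eq:van}), no differential of the hypercohomology spectral sequence reaches $H^0(X,\mathcal K^m)$. So the section $1$ has a non-zero class in $\mathbb H^m(X,(\mathcal K^\bullet,\nabla_a))$.

At a point of $Z_A$ the stalk complex for $\nabla_a$ is acyclic. Indeed, first absorb the units $u_{\{i\}}$ in the trivialisation. Contraction with $u_A\partial_{u_A}$ is then a homotopy between $0$ and the operator $u_A\partial_{u_A}-\omega_A(0)$. This operator is invertible on convergent power series, because $\omega_A(0)\notin\N$ by $(*)$.

Hence the hypercohomology is $H_c^m(U,\mathbb L)$, where $\mathbb L$ is the local system $\ker\nabla_a$ on $U$. Resolve $\mathcal K^\bullet$ by its Dolbeault double complex. By the acyclicity along $Z$, the forms with compact support in $U$ give a quasi-isomorphic subcomplex of its global sections. We can therefore write
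\begin{equation}\label{eq:beta}
1=\beta+\nabla_a\alpha .
\end{equation}
Here $\alpha$ is a logarithmic $(m-1)$-form on $X$ with smooth coefficients and values in $\mathcal O(-K)$. The form $\beta$ has compact support in $U$, and its class in $H_c^m(U,\mathbb L)$ is non-zero.

\medskip\noindent\emph{Step 4: chambers detect this class.} In an affine chart $\ell_{i_0}=1$, write points of $U$ as $x+\sqrt{-1}\,y$, and let $\ell_i^0$ be the linear part of $\ell_i$. As in Salvetti's construction \cite{Sa}, stratify $U$ by the signs of all the $\ell_i^0(y)$, together with the signs of $\ell_i(x)$ for those $i$ with $\ell_i^0(y)=0$.

Each stratum is a convex cell of dimension $m+e$, where $e$ is the dimension of the face containing $y$. The strata with $e\leq j$ form a closed set. The $\ell_i^0$ have no common zero other than $0$, so the strata with $e=0$ are the real chambers.

All cells of $U\setminus U(\R)$ thus have dimension greater than $m$, and $H_c^m(U\setminus U(\R),\mathbb L)=0$. It follows that $H_c^m(U,\mathbb L)\to H_c^m(U(\R),\mathbb L)$ is injective. So $\int_{\mathbb PC}\beta\,\varpi_a\neq0$ for some chamber $C$.

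\medskip\noindent\emph{Step 5: conclusion.} In the region (\ref{eq:conv}), Stokes' formula gives $\int_{\mathbb PC}(\nabla_{a'}\alpha)\varpi_{a'}=0$, since by (\ref{eq:varpi}) there are no boundary terms. Together with (\ref{eq:beta}) this yields
$$\rho_C(a')=\int_{\mathbb PC}\beta\,\varpi_{a'}+\sum_i(a_i-a_i')\int_{\mathbb PC}\big(d\log(\ell_i/\ell_{i_0})\wedge\alpha\big)\,\varpi_{a'} .$$
The first integral is entire in $a'$. By (\ref{eq:varpi}) and Lemma \ref{lem:mellin}, the others are meromorphic, with poles only where $\omega'_A\in\N$ for a proper irreducible $A$. They are therefore holomorphic at $a$. Continuing the identity to $a'=a$ gives $\rho_C(a)=\int_{\mathbb PC}\beta\,\varpi_a\neq0$. This proves Proposition \ref{prop:rho} for $n=1$. \eop

\subsection{The residue in higher dimension}
Let $n\geq2$, and fix any chamber $C$. By Lemma \ref{lem:radial}, it suffices to find $G\in\mathcal G$ such that $P(G)$ converges absolutely and is non-zero. The space $\mathcal G$ is stable under dilations of the $t_i$, and under the operators $\theta_A=\sum_{i\in A}t_i\partial_{t_i}$.

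Put $e_A=(n-1)r_A$. By Lemma \ref{lem:sector}, applied in dimension $n-1$, on each sector every $G\in\mathcal G$ equals $\prod u_A^{-e_A}$ times a smooth function on $[0,1]^\F$ which is independent of $u_I$.

Let $T=(0,\infty)^I/(0,\infty)$, with its Haar measure. For $s(I)=e_I$ set
$$\widehat G(s)=\int_Tt^s\,G(t).$$
This converges when $\re s(A)>e_A$ for all $\emptyset\neq A\subsetneq I$. In that region $\widehat{\theta_AG}=-s(A)\widehat G$, by integration by parts. Take $b$ from Lemma \ref{lem:comb} for the dimensions $r_A$. Then $s^0=(n-1)b$ lies in the region.

Let $G_0$ come from functions $g_i\geq0$ with $g_i(0)>0$, so that $\widehat G_0(s^0)>0$. For a large integer $N$ put
$$G_1=\prod_{\emptyset\neq A\subsetneq I}\ \prod_{j=0}^{N-1}(\theta_A+e_A-j)\ G_0 .$$
Each factor $e_A-j-s^0(A)$ is negative, so $\widehat G_1(s^0)\neq0$.

On a sector, $\theta_A=u_A\partial_{u_A}$ for $A\in\F$, and every other $\theta_{A'}$ is a linear combination of these operators. Since $\prod_{j<N}(u\partial_u-j)=u^N\partial_u^N$, we get
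$$G_1=O\Big(u_I^{-e_I}\prod_{A\in\F\setminus\{I\}}u_A^{N-e_A}\Big),\qquad\text{where}\quad\prod_{A\in\F\setminus\{I\}}u_A\leq\frac{\min t_i}{\max t_i}.$$
For $N$ large this has two consequences.
\begin{itemize}
\item The integral $p(\varepsilon):=P(G_1(\varepsilon\,\cdot))$ converges absolutely for every $\varepsilon\in(0,\infty)^I$.
\item The function $\widehat G_1$ is holomorphic on a convex tube containing both $s^0$ and $s^1:=-a-b$. In particular it is not identically zero near $s^1$.
\end{itemize}
For $s$ near $s^1$, Fubini's theorem and (\ref{eq:conv}) give
$$\int_T\varepsilon^s\,p(\varepsilon)=\widehat G_1(s)\int_{C\cap S^{L-1}}|\ell|^{a+s}\,d\theta .$$
The convergence statement (\ref{eq:conv}) does not use $(*)$, and it is trivial for $L=1$. The last integral is holomorphic near $s^1$ and positive at $s^1$. So the right-hand side is not identically zero, and $p(\varepsilon)\neq0$ for some $\varepsilon$. This completes the proof of Proposition \ref{prop:rho}, and with it the proofs of Theorems \ref{thm:pole} and \ref{thm:main}. \eop

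\section{Relation to multiple zeta functions}
\subsection{Discrete sums of symbols with constraints}
In the setting of Section 2, let $\Lambda\subset V$ be a lattice such that each $\ker B_i$ is spanned by lattice vectors. Define $F_D^\Lambda$ and $F^\Lambda$ by summing over $D\cap\Lambda$ instead of integrating.

\begin{prop}\label{prop:lattice}
Theorems \ref{thm:forest} and \ref{thm:sharp} and Corollary \ref{cor:hol} hold for $F^\Lambda$. So does the polyhedral case of Theorem \ref{thm:nested}, when the $\lambda_j$ are integer valued on $\Lambda$. If $I$ is irreducible, then $F^\Lambda-F/\operatorname{vol}(V/\Lambda)$ has an expansion as in Theorem \ref{thm:forest} without the factor $\Gamma(-\omega_I)$.
\end{prop}
\pf Choose the $E_A$ rational. Let $\widehat\Phi(z,u,\cdot)$ be the Fourier transform in $\eta$ of the integrand of $\Psi_\F$. By Poisson summation, (\ref{eq:sectors}) holds for $F^\Lambda$ with $\Psi_\F$ replaced by
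$$\frac1{\operatorname{vol}(V/\Lambda)}\sum_{\mu\in\Lambda^*}\widehat\Phi(z,u,\tilde\mu),\qquad\tilde\mu_A=\frac{\mu|_{E_A}}{t_{i_A}} .$$
The function $\widehat\Phi$ and all its derivatives decay rapidly in the last variable, uniformly in $u$.

We have $\partial_{u_{A'}}\tilde\mu_A=-\tilde\mu_A/u_{A'}$ for $A'\supset A$, and this derivative is zero for other $A'$. If $\tilde\mu_A\neq0$, rationality gives $1/u_{A'}\leq1/t_{i_A}\leq c|\tilde\mu_A|$. So every $u$-derivative of a term of the series is $O(\br{\tilde\mu}^{-N})$ for all $N$. Also $|\tilde\mu|\geq c'|\mu|$. The series is therefore smooth on $[0,1]^\F$. It vanishes for small $u_{\{i\}}$ when $\{i\}\in\F\setminus\F^+$, as before. This proves Theorem \ref{thm:forest} for sums.

If $I$ is irreducible, then $|\tilde\mu|\geq c'|\mu|/u_I$. The terms with $\mu\neq0$ then add up to a function vanishing to infinite order at $u_I=0$, which gives the last claim.

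In Theorem \ref{thm:sharp}, the sum over $\Lambda\cap W_A$ already diverges. In the polyhedral case of Theorem \ref{thm:nested}, the function $\kappa$ vanishes on $\Z$, so only the terms with $J=\emptyset$ occur. \eop

\subsection{Nested sums}
Let $B$ be rational, $\Lambda=\Z^{nL}$, and $\|\cdot\|$ the supremum norm. Ties between norms now contribute. For a surjection $\pi:\{1,\ldots,L\}\to\{1,\ldots,m\}$, with any $m\leq L$, set
$$D_\pi=\{\xi:\ \|\xi_l\|>\|\xi_{l'}\|\iff\pi(l)<\pi(l')\}.$$
Define $\sum^{\rm ren}$ and $\sum^{\rm reg}$ from $F^\Lambda_D$, as we did for integrals. Each symbol keeps its own variable $z_i$, also in the terms with ties.

\begin{thm}\label{thm:sums}
Theorem \ref{thm:main} holds for sums, with the following changes: $\Sigma_L$ is replaced by the set of all surjections $\pi$; ${\rm Sh}$ is replaced by the mixable shuffles, namely the surjections which are strictly increasing on each block; and $D_{\rm id}$ is defined by strict inequalities.
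\end{thm}
\pf The $D_\pi$ are rational polyhedral sets which partition the whole space. Those indexed by mixable shuffles partition $D_{\rm id}\times\cdots\times D_{\rm id}$. Statements 1 and 2 follow as before from Proposition \ref{prop:lattice}.

Under $(*)$, the residue of $F^\Lambda$ is $\rho/\operatorname{vol}(V/\Lambda)$, by the same proposition. In the proof of Theorem \ref{thm:pole}, the integral over $W_A^\perp$ becomes a finite sum over cosets of $\Lambda\cap W_A$, and this sum is positive. For $j\geq2$ we choose the symbols so that $f_j$ is also positive at some non-zero lattice point. Then $F_j'(0)<0$, and statement 3 follows. \eop

Take $n=1$ and symbols equal to $\xi^{-s_i}$ for $\xi\geq1$ and to $0$ for $\xi\leq0$. With $B$ the identity, the nested sums are the multiple zeta functions, and the meromorphic identities behind Theorem \ref{thm:sums} are the second shuffle relations discussed in \cite{MP1}. Other matrices give the Mordell-Tornheim, rational Shintani and root system zeta functions. For these particular symbols, finer descriptions of the poles are given by L\'opez \cite{Lo} and Matuzas \cite{Ma}. Theorem \ref{thm:sums} applies to all classical symbols, in any dimension.

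\end{document}
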